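\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Main Theorem 1}
\newtheorem*{thmB}{Main Theorem 2}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\title[Growth and ideals of vertex operator algebras]{Growth and ideals of strongly finitely generated vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which real numbers occur as the growth, or effective central charge, of a strongly finitely generated vertex operator algebra. They are the minimal model values $1-6/pq$ and all real numbers $g\geq1$. Each $g\geq 1$ occurs at every central charge, with an affine line as associated variety. We also give an example whose character has no asymptotic datum. Finally, we show that the subalgebra generated by the conformal vector and one exponential in a lattice vertex operator algebra of rank at least two has a continuum of quotients with distinct characters and a common Zhu algebra. The new examples are not simple, and simple algebras realize only countably many growths.
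\end{abstract}

\maketitle

\section{Introduction}

Let $V=\bigoplus_{n\geq0}V_n$ be a vertex operator algebra with $V_0=\C\vac$ and character $\ch V(q)=\sum_n\dim V_n\,q^n$. Its \emph{growth} is
\begin{equation}\label{growth}
g(V)=\frac{6}{\pi^2}\limsup_{t\to0^+}\ t\log\ch V(e^{-t}).
\end{equation}
The normalization gives a free boson growth $1$. Following \cite{KW,AvEM}, one says that $V$ has an \emph{asymptotic datum} if
\begin{equation}\label{datum}
\ch V(e^{-t})\sim A\,t^{w/2}e^{\pi^2g/6t}\qquad(t\to0^+)
\end{equation}
for some $A>0$ and real $w,g$. In that case $g=g(V)$.

The modularity theorems of Zhu and Miyamoto \cite{Zh,Mi} give a $C_2$-cofinite $V$ an asymptotic datum with rational $g$. For strongly rational $V$ this number is the effective central charge. Characters of quasi-lisse algebras satisfy modular differential equations \cite{AK}, and their asymptotics are used in \cite{AvEM} to detect isomorphisms of $\mathcal W$-algebras. These hypotheses restrict the associated variety $X_V$ of \cite{Ar}. The growth is finite under a much weaker hypothesis, namely that $V$ is strongly finitely generated. This raises two questions. Which numbers occur as $g(V)$ in this class, and does \eqref{datum} always hold?

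For finitely generated associative algebras, the first question corresponds to finding the possible Gelfand--Kirillov dimensions. By the examples of Borho and Kraft \cite{BK} and the gap theorem of Bergman, the finite values form the set $\{0,1\}\cup[2,\infty)$, see \cite[Chapter 2]{KL}. For vertex operator algebras, the range $g<1$ is governed by the Virasoro minimal models, cf.\ \cite[Lemma 2.8]{AvEM}. As far as we know, the range $g\geq1$ has not been determined. Principal subspaces \cite{FS,MP} have Nahm sums as characters, so their growths are given by the dilogarithm at algebraic numbers \cite{Za}. These supply only countably many values.

The size of the set of growths is related to the size of the lattice of ideals. For strongly finitely generated $V$, the algebra $R_V=V/V_{(-2)}V$ and the Zhu algebra $A(V)$ are Noetherian. More is known when $V$ is also simple. D'Andrea \cite{DA} announced an ascending chain condition for right ideals with respect to the normally ordered product. Dong, Gao, Ren and Zhu \cite{DGRZ} proved that $V$ is $C_2$-cofinite if $A(V)$ is finite dimensional. On the other hand, differential polynomial rings have infinite ascending chains of differential ideals \cite{Ri}. We find uncountable families of differential ideals that are compatible with a Virasoro action, and we control their growth.

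\subsection{Results}
Our first theorem answers both questions.

\begin{thmA}
(1) The set of growths of strongly finitely generated vertex operator algebras is
\[
\Bigl\{1-\frac{6}{pq}\ \Big|\ p,q\in\Z_{\geq2},\ \gcd(p,q)=1\Bigr\}\ \cup\ [1,\infty).
\]
(2) For every $c\in\C$ and every real $g\geq1$, there is such an algebra with central charge $c$, growth $g$ and associated variety $\C$.\\
(3) For every $c\in\C$, there is such an algebra with central charge $c$, growth $1$ and associated variety $\C$ that has no asymptotic datum.
\end{thmA}

The dimension of the associated variety cannot be lowered, since $\dim X_V=0$ means that $V$ is $C_2$-cofinite \cite{Ar}. The second theorem finds the underlying families of ideals inside lattice vertex operator algebras.

\begin{thmB}
Let $Q$ be a positive definite even lattice of rank at least two and let $0\neq\alpha\in Q$. The subalgebra $V(\alpha)\subset V_Q$ generated by the conformal vector $\omega$ and $e^\alpha$ is strongly generated by these two vectors, and $X_{V(\alpha)}\simeq\C$. It has ideals $J_T$, indexed by all subsets $T\subset\Z_{\geq2}$, with the following properties.\\
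(1) $J_T\subset J_{T'}$ if and only if $T\subset T'$.\\
(2) If $T$ is infinite, then $J_T$ is not finitely generated and $V(\alpha)/J_T$ is not finitely presented.\\
(3) Each map $V(\alpha)\to V(\alpha)/J_T$ induces isomorphisms of the $C_2$-algebras and of the Zhu algebras.\\
(4) The quotients $V(\alpha)/J_T$ have $2^{\aleph_0}$ distinct characters.
\end{thmB}

We use the description of commutative currents by symmetric polynomials due to Feigin and Stoyanovsky \cite{FS}; see \cite{FJMM} for Virasoro-stable ideals in that language. Our ideals prescribe an order of vanishing along each diagonal. Such data were introduced for quantum Hall states by Wen and Wang \cite{WW}, who call them patterns of zeros.

The main tool is twisting. Dressing a field by a lattice vertex operator changes its conformal weights but preserves much of its representation theory \cite{FST,CGNS}. Here it multiplies the correlation functions of $N$ fields by a power of the discriminant, and so raises their weights by an amount of order $N^2$. The Read--Rezayi polynomials \cite{RR,CGT} serve as fractional twists and raise weights by at most $N^2/k$. It follows that one additional order of vanishing along a diagonal of large codimension changes the growth very little, whereas many additional orders bring it close to zero. Successive approximation then reaches any intermediate value.

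\subsection{Outlook}
Our results do not decide whether a \emph{simple} strongly finitely generated vertex operator algebra always has an asymptotic datum or rational growth. We do show that such algebras have only countably many characters (Proposition \ref{countable}). So Main Theorem 1\,(1) cannot hold for simple algebras. Also, \eqref{growth} is an upper limit, as is the Gelfand--Kirillov dimension. We do not claim that it is a limit for all of our examples.

\subsection{Organization}
In Section \ref{sec:patterns} we attach vertex operator algebras to patterns of zeros. In Section \ref{sec:twist} we describe the lattice twist and prove Main Theorem 2. Section \ref{sec:growth} contains the growth estimates and the proof of Main Theorem 1.

\section{Vertex operator algebras from patterns of zeros}\label{sec:patterns}

\subsection{Conventions}
All vertex operator algebras are complex, $\Z_{\geq0}$-graded with finite dimensional weight spaces, and satisfy $V_0=\C\vac$. Homogeneous vectors $u^1,\dots,u^r$ \emph{strongly generate} $V$ if $V$ is spanned by the vectors $u^{i_1}_{(-n_1)}\cdots u^{i_l}_{(-n_l)}\vac$ with all $n_j\geq1$. Ordered monomials then suffice, so $g(V)\leq r$. The images of the $u^i$ generate both $R_V$ and $A(V)$. The associated variety $X_V$ is the maximal spectrum of $R_V$.

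We write $\Vir_c$ for the universal Virasoro vertex operator algebra of central charge $c$. Its $C_2$-algebra is a polynomial ring in the image of $\omega$, and
\begin{equation}\label{vir}
\ch\Vir_c(e^{-t})=\prod_{n\geq2}(1-e^{-nt})^{-1}\sim(2\pi)^{-1/2}\,t^{3/2}e^{\pi^2/6t}.
\end{equation}

\subsection{Adjoining a conformal vector}
Fix $\Delta\in\Z_{\geq1}$. Let $\mathcal A=\C[a_0,a_1,\dots]$ and $a(z)=\sum_{j\geq0}a_jz^j$. For $k\geq-1$ define a derivation $L_k$ of $\mathcal A$ by
\begin{equation}\label{primary}
L_k\,a(z)=\bigl(z^{k+1}\partial_z+(k+1)\Delta z^k\bigr)a(z).
\end{equation}
Then $[L_k,L_l]=(k-l)L_{k+l}$, and $a_j$ has $L_0$-weight $\Delta+j$. The $L_k$ also act by derivations on the tensor powers of $\mathcal A$. We call an ideal \emph{stable} if it is preserved by all $L_k$ with $k\geq-1$.

For a module $M$ over the Lie algebra spanned by these $L_k$, let $V_c(M)$ be the induced Virasoro module of central charge $c$. By the Poincar\'e--Birkhoff--Witt theorem,
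\begin{equation}\label{PBW}
V_c(M)=\bigoplus_\lambda L_{-\lambda}\otimes M,\qquad L_{-\lambda}=L_{-\lambda_1}\cdots L_{-\lambda_l},
\end{equation}
where $\lambda$ runs over the partitions with all parts at least $2$.

\begin{lemma}\label{adjoin}
Let $B$ be the quotient of $\mathcal A^{\otimes r}$ by a proper stable ideal.\\
(1) $V_c(B)$ is a vertex operator algebra of central charge $c$. It is strongly generated by $\omega$ and the images of the $r$ copies of $a_0$, and $\ch V_c(B)=\ch\Vir_c\cdot\ch B$.\\
(2) If $I$ is a stable ideal of $B$, then $V_c(I)$ is an ideal of $V_c(B)$ with quotient $V_c(B/I)$. Moreover, $V_c(I)\subset V_c(I')$ if and only if $I\subset I'$.\\
(3) If every copy of $a_0$ has square zero in $B$, then $X_{V_c(B)}\simeq\C$.
\end{lemma}

\begin{proof}
Form the semidirect product of the Virasoro algebra with the abelian Lie algebra spanned by the modes $a^i_{(n)}$ ($1\leq i\leq r$, $n\in\Z$) of $r$ primary fields of weight $\Delta$. Its vacuum module of central charge $c$ is a vertex operator algebra by the existence theorem \cite[Theorem 4.5]{Ka}. Identify the $i$-th copy of $a_j$ with $a^i_{(-j-1)}$. The Poincar\'e--Birkhoff--Witt theorem then identifies the vacuum module with $V_c(\mathcal A^{\otimes r})$.

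A stable ideal $I\subset\mathcal A^{\otimes r}$ is preserved by every $a^i_{(n)}$, since the modes with $n\geq0$ act on $\mathcal A^{\otimes r}$ by zero. The Virasoro algebra normalizes the span of these modes. Hence $V_c(I)$ is preserved by all modes of the generating fields, so it is an ideal. Now (1) and (2) follow from \eqref{PBW}.

Under the assumption of (3), the reduced algebra of $R_{V_c(B)}$ is generated by the image of $\omega$. This image is not nilpotent, because $V_c(B)$ maps onto $V_c(\C)=\Vir_c$.
\end{proof}

\subsection{Patterns of zeros}
Let $\mathcal A^N\subset\mathcal A$ be the subspace of polynomial degree $N$, and let $\Lambda_N$ be the ring of symmetric polynomials in $z_1,\dots,z_N$. The map
\begin{equation}\label{duality}
\varphi\longmapsto\varphi\bigl(a(z_1)\cdots a(z_N)\bigr)
\end{equation}
identifies the graded dual of $\mathcal A^N$ with $\Lambda_N$. Polynomials of degree $d$ are dual to vectors of weight $N\Delta+d$.

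For $2\leq n\leq N$ let $\mathfrak p_n=(z_1-z_2,\dots,z_1-z_n)\subset\C[z_1,\dots,z_N]$. For $f\neq0$ let $\ord_nf$ be the largest $s$ with $f\in\mathfrak p_n^s$, and put $\ord_n0=\infty$. Since $\mathfrak p_n$ is generated by linear forms,
\begin{equation}\label{valuation}
\ord_n(ff')=\ord_nf+\ord_nf'.
\end{equation}
By a \emph{pattern} we mean an arbitrary function $S\colon\Z_{\geq2}\to\Z_{\geq0}$. Set
\[
C_N(S)=\{f\in\Lambda_N\mid\ord_nf\geq S(n)\text{ for }2\leq n\leq N\}.
\]
This is a graded ideal of $\Lambda_N$, and it depends only on the values $S(n)$ with $n\leq N$. Using \eqref{duality}, define
\[
I(S)=\bigoplus_{N\geq0}C_N(S)^\perp\subset\mathcal A,\qquad B(S)=\mathcal A/I(S).
\]

\begin{proposition}\label{stable}
The subspace $I(S)$ is a stable ideal contained in $\bigoplus_{N\geq2}\mathcal A^N$. If $\Hilb$ denotes the Hilbert series, then
\[
\ch B(S)(q)=\sum_{N\geq0}q^{N\Delta}\Hilb C_N(S)(q).
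\]
\end{proposition}

\begin{proof}
The transpose of multiplication by $a_j$ sends $f\in\Lambda_N$ to its coefficient of $z_N^j$. For $n<N$ the generators of $\mathfrak p_n$ do not involve $z_N$. So this map sends $C_N(S)$ to $C_{N-1}(S)$, and $I(S)$ is an ideal.

By \eqref{primary}, the transpose of $L_k$ is
\[
\sum_iz_i^{k+1}\partial_{z_i}+(k+1)\Delta\sum_iz_i^k .
\]
The first term is a derivation that sends $z_1-z_j$ to $z_1^{k+1}-z_j^{k+1}$. It therefore preserves $\mathfrak p_n$ and all its powers. The second term is multiplication by a symmetric polynomial, which is zero for $k=-1$. Thus $I(S)$ is stable. The other assertions follow from the definitions.
\end{proof}

\section{Lattice twists and families of ideals}\label{sec:twist}

\subsection{The lattice twist}
Let $D_N=\prod_{i<j}(z_i-z_j)^2\in\Lambda_N$, and let $P$ be the pattern $P(n)=n(n-1)$. Then $\deg D_N=N(N-1)$ and $\ord_nD_N=P(n)$.

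\begin{lemma}\label{twist}
For every pattern $S$ and $m\in\Z_{\geq0}$, we have $C_N(mP+S)=D_N^m\,C_N(S)$. If $m\geq1$, then $a_0^2=0$ in $B(mP+S)$.
\end{lemma}

\begin{proof}
A symmetric polynomial $f$ with $\ord_2f\geq2m$ is divisible by every $(z_i-z_j)^{2m}$, and hence by $D_N^m$. The equality now follows from \eqref{valuation}. For $m\geq1$ the space $C_2(mP+S)$ contains no nonzero constant, which gives the last assertion.
\end{proof}

The next statement adds the conformal vector to the usual description of a principal subspace \cite{FS,MP}.

\begin{proposition}\label{lattice}
Let $Q$ be a positive definite even lattice of rank $r\geq2$, and let $\alpha\in Q$ satisfy $(\alpha|\alpha)=2m>0$. Then $V(\alpha)\simeq V_r(B(mP))$, where $\Delta=m$.
\end{proposition}

\begin{proof}
The field $Y(e^\alpha,z)$ is primary of weight $m$ and commutes with itself. So there is a surjection $V_r(\mathcal A)\to V(\alpha)$ with $a_0\mapsto e^\alpha$. We have
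\[
Y(e^\alpha,z_1)\cdots Y(e^\alpha,z_N)\vac=\pm D_N^m\exp\Bigl(\sum_{k\geq1}\frac{z_1^k+\dots+z_N^k}{k}\,\alpha_{(-k)}\Bigr)e^{N\alpha}.
\]
The power sums generate $\Lambda_N$. Hence pairing this series with the graded dual of $V_Q$ gives exactly $D_N^m\Lambda_N=C_N(mP)$. The kernel of $\mathcal A\to V_Q$ is therefore $I(mP)$. We obtain a surjection $\psi\colon V_r(B(mP))\to V(\alpha)$ that is injective on $B(mP)$.

The image of $\psi$ lies in $V_{\Z\alpha}\otimes\pi$, where $\pi$ is the Heisenberg vertex algebra of $\alpha^\perp$. Let $L'_n$ be the Virasoro modes of $\pi$. For $b\in B(mP)$,
\[
\psi(L_{-\lambda}\otimes b)=\psi(b)\otimes L'_{-\lambda}\vac+(\text{terms whose second factor has weight less than }|\lambda|).
\]
The algebra $\Vir_{r-1}$ is simple because $r-1\geq1$, see \cite{Wa}. So the vectors $L'_{-\lambda}\vac$ are linearly independent. Considering the terms with largest $|\lambda|$ in \eqref{PBW}, we conclude that $\psi$ is injective.
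\end{proof}

\subsection{Independent relations}
For $T\subset\Z_{\geq2}$ define the pattern
\[
S_T(n)=\begin{cases}nP(n)+1&\text{if }n\in T,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{independent}
Let $m\geq0$. Then $I(mP+S_T)\subset I(mP+S_{T'})$ if and only if $T\subset T'$.
\end{lemma}

\begin{proof}
By Lemma \ref{twist}, the inclusion of ideals holds if and only if $C_N(S_{T'})\subset C_N(S_T)$ for all $N$. This is clear when $T\subset T'$. Suppose that $N\in T\setminus T'$, and let $f=D_N^N$. For $2\leq n<N$ we have $\ord_nf=NP(n)\geq nP(n)+1$. Since $S_{T'}(N)=0$, this gives $f\in C_N(S_{T'})$. But $\ord_Nf=NP(N)<S_T(N)$, so $f\notin C_N(S_T)$.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Write $V=V(\alpha)=V_r(B(mP))$ as in Proposition \ref{lattice}. The statements on strong generation and on $X_V$ follow from Lemmas \ref{adjoin} and \ref{twist}. Define
\[
J_T=V_r\bigl(I(mP+S_T)/I(mP)\bigr).
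\]
Then (1) follows from Lemmas \ref{adjoin} and \ref{independent}.

For (2), put $T_j=T\cap[2,j]$. Since $C_N(S)$ depends only on the values of $S$ up to $N$, we have $J_T=\bigcup_jJ_{T_j}$. If $T$ is infinite, no $J_{T_j}$ equals $J_T$, so $J_T$ is not finitely generated. Suppose that $V/J_T$ is defined by finitely many generators and relations. Lift the generators to $V$. The lifts satisfy the relations, including any prescribed orders of locality, modulo $J_{T_j}$ for large $j$. This gives a section $s\colon V/J_T\to V/J_{T_j}$ of the projection. After increasing $j$, we may assume that $s$ sends the classes of $\omega$ and $e^\alpha$ to their classes modulo $J_{T_j}$. Then $s$ is surjective and $J_T=J_{T_j}$, a contradiction.

For (3), use the grading of $V$ in which $\omega$ has degree $0$ and $a=e^\alpha$ has degree $1$. It induces gradings on $R_V$ and $A(V)$. Each of these algebras is generated by the image of $\omega$, which is central, and the image of $a$. The latter has square zero because $a_{(n)}a=0$ for $n\geq-1$. So both algebras vanish in degrees at least $2$. By Proposition \ref{stable}, the ideal $J_T$ lies in these degrees and hence has zero image in both.

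For (4), identify $\Z_{\geq2}$ with $\Q$ by a bijection. The Dedekind cuts give a chain of $2^{\aleph_0}$ subsets $T$. By (1) the corresponding graded ideals form a strict chain, so their quotients have distinct characters.
\end{proof}

\begin{remark}
The case $m=0$ of Lemma \ref{independent} gives the same family of ideals in the freely generated algebra $V_c(\mathcal A)$. For $\Delta=1$ and $\Delta=2$, this is the universal Heisenberg--Virasoro algebra and the universal $W(2,2)$-algebra respectively, with all central parameters other than $c$ equal to zero.
\end{remark}

\section{The set of growths}\label{sec:growth}

In this section $\Delta=1$. For a pattern $S$ and $t>0$ put
\[
h_{S,N}(t)=e^{-tN^2}\Hilb C_N(S)(e^{-t}),\qquad h_S(t)=\sum_{N\geq0}h_{S,N}(t),
\]
and let $\gamma(S)=\limsup_{t\to0^+}t\log h_S(t)$. By Proposition \ref{stable} and Lemma \ref{twist},
\begin{equation}\label{hS}
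h_S(t)=\ch B(P+S)(e^{-t}).
\end{equation}
Clearly $0\leq\gamma(S')\leq\gamma(S)$ whenever $S\leq S'$. For $S=0$ and $q=e^{-t}$, the first Rogers--Ramanujan identity gives
\[
h_0(t)=\sum_{N\geq0}\frac{q^{N^2}}{(1-q)\cdots(1-q^N)}=\prod_{n\geq0}\frac{1}{(1-q^{5n+1})(1-q^{5n+4})},
\]
and consequently
\begin{equation}\label{RR}
\lim_{t\to0^+}t\log h_0(t)=\frac{\pi^2}{15}.
\end{equation}
We write $\delta_n$ for the pattern that equals $1$ at $n$ and $0$ elsewhere.

\subsection{Truncation}
Let $\Phi(x)=-\int_0^x\log(1-e^{-u})\,du$. This function is increasing, tends to $0$ as $x\to0$, and is bounded by $\pi^2/6<2$. Since $-\log(1-e^{-u})$ is decreasing,
\begin{equation}\label{hilb}
\Hilb\Lambda_N(e^{-t})=\prod_{j=1}^N(1-e^{-jt})^{-1}\leq e^{\Phi(Nt)/t}\leq e^{2/t}.
\end{equation}

\begin{lemma}\label{truncate}
Let $h_S^\circ(t)=\sum_{N\leq2/t}h_{S,N}(t)$. Then $h^\circ_S\leq h_S\leq2h_S^\circ$. In particular, $\gamma(S)=\limsup_{t\to0^+}t\log h^\circ_S(t)$.
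\end{lemma}

\begin{proof}
For $N>2/t$, the estimate \eqref{hilb} gives
\[
h_{S,N}(t)\leq e^{-tN^2+2/t}\leq e^{-tN^2/2}\leq e^{-N}.
\]
The sum of these terms is less than $1=h_{S,0}(t)\leq h_S^\circ(t)$.
\end{proof}

\subsection{Fractional twists}
We first bound the effect of one additional order of vanishing.

\begin{lemma}\label{small}
For every pattern $S$ and every $n\geq2$,
\[
\gamma(S+\delta_n)\geq\gamma(S)-\frac4{n-1}.
\]
\end{lemma}

\begin{proof}
We use the Read--Rezayi polynomials in the symmetrized form of \cite{CGT}. Put $k=n-1$. Write $N=N_1+\dots+N_k$ with each $N_l$ equal to $\lfloor N/k\rfloor$ or $\lceil N/k\rceil$, and set
\[
p_N=\sum_{(E_1,\dots,E_k)}\ \prod_{l=1}^k\ \prod_{\substack{i,j\in E_l\\ i<j}}(z_i-z_j)^2 .
\]
The sum is over all decompositions $\{1,\dots,N\}=E_1\sqcup\dots\sqcup E_k$ with $|E_l|=N_l$. The polynomial $p_N$ is symmetric. It is nonzero because it is positive at distinct real points. It is homogeneous of degree $\sum_lN_l(N_l-1)\leq N^2/k$.

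If $N\geq n$, then in each summand two of the indices $1,\dots,n$ lie in the same $E_l$. Hence $\ord_np_N\geq1$. By \eqref{valuation}, we have $p_NC_N(S)\subset C_N(S+\delta_n)$ for all $N$. For $N\leq2/t$ this yields
\[
h_{S+\delta_n,N}(t)\geq e^{-tN^2/k}h_{S,N}(t)\geq e^{-4/kt}h_{S,N}(t).
\]
Sum over $N\leq 2/t$ and apply Lemma \ref{truncate}.
\end{proof}

\subsection{High orders of vanishing}
In the other direction, vanishing along a single diagonal forces a quadratic lower bound on the degree.

\begin{lemma}\label{degree}
Let $n\geq2$ and $N\geq2n$. If $f\in\Lambda_N$ is nonzero and homogeneous with $\ord_nf\geq s$, then $\deg f\geq sN^2/8n^2$.
\end{lemma}

\begin{proof}
Let $(\mu_1,\dots,\mu_N)$ be the lexicographically smallest exponent of a monomial in $f$. By symmetry, $\mu_1\leq\dots\leq\mu_N$. For $0\leq i\leq N-n$ let $f_i$ be the coefficient of $z_1^{\mu_1}\cdots z_i^{\mu_i}$ in $f$. It is symmetric in $z_{i+1},\dots,z_N$, and it vanishes to order at least $s$ along $z_{i+1}=\dots=z_{i+n}$.

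The smallest exponent of $z_{i+1}$ in $f_i$ is $\mu_{i+1}$. So $f_i$ is divisible by $(z_{i+1}\cdots z_N)^{\mu_{i+1}}$. By \eqref{valuation}, the quotient still vanishes to order at least $s$ along this diagonal. It therefore lies in $(z_{i+1},\dots,z_{i+n})^s$, and so does each of its monomials. In particular,
\[
\sum_{j=1}^n(\mu_{i+j}-\mu_{i+1})\geq s,
\]
which gives $\mu_{i+n}-\mu_{i+1}\geq s/n$. Hence $\mu_{j+n}\geq\mu_j+s/n$ for $1\leq j\leq N-n$, and
\[
\mu_j\geq\frac sn\Bigl\lfloor\frac{j-1}{n}\Bigr\rfloor\geq\frac{s(j-n)}{n^2}.
\]
Summing over $j>n$, we obtain $\deg f\geq s(N-n)^2/2n^2\geq sN^2/8n^2$.
\end{proof}

\begin{lemma}\label{large}
Let $\eta>0$. If $S(n)\geq64n^2/\eta^2$ for some $n$, then $\gamma(S)\leq\Phi(\eta)$.
\end{lemma}

\begin{proof}
Let $t\leq\eta/2n$. For $N\leq\eta/t$, we have $h_{S,N}(t)\leq e^{\Phi(\eta)/t}$ by \eqref{hilb}. For $N>\eta/t$, Lemma \ref{degree} shows that $C_N(S)$ lies in degrees $d\geq8/t^2$. For such $d$ we have $e^{-td}\leq e^{-4/t}e^{-td/2}$. So \eqref{hilb} gives
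\[
h_{S,N}(t)\leq e^{-4/t}\Hilb\Lambda_N(e^{-t/2})\leq1.
\]
Thus $h^\circ_S(t)\leq(1+2/t)e^{\Phi(\eta)/t}$, and Lemma \ref{truncate} applies.
\end{proof}

\subsection{Prescribing the growth}

\begin{proposition}\label{prescribe}
For every $\gamma\in(0,\pi^2/15]$ there is a pattern $S$ with $\gamma(S)=\gamma$.
\end{proposition}

\begin{proof}
We construct integers $1=n_0<n_1<\cdots$ and patterns $0=S_0\leq S_1\leq\cdots$ such that $S_j(n)=0$ for $n>n_j$ and $\gamma(S_j)\geq\gamma$. For $j=0$ this holds by \eqref{RR}.

Suppose that $S_{j-1}$ is given. By Lemma \ref{truncate} there is $0<t_j<1/j$ with
\begin{equation}\label{tj}
t_j\log h^\circ_{S_{j-1}}(t_j)>\gamma-\frac1j .
\end{equation}
Choose an integer $n_j>\max(n_{j-1},2/t_j)$. By Lemma \ref{large}, $\gamma(S_{j-1}+s\delta_{n_j})$ tends to $0$ as $s\to\infty$. So there is a largest integer $s\geq0$ for which it is at least $\gamma$. With this $s$, put $S_j=S_{j-1}+s\delta_{n_j}$. Then $\gamma(S_j+\delta_{n_j})<\gamma$, and Lemma \ref{small} gives
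\begin{equation}\label{upper}
\gamma(S_j)<\gamma+\frac4{n_j-1}.
\end{equation}

Let $S=\sup_jS_j$. This is a pattern, since each value is changed at most once. From $S\geq S_j$ and \eqref{upper} we get $\gamma(S)\leq\gamma$. On the other hand, $S$ agrees with $S_{j-1}$ at all $n<n_j$, and $n_j>2/t_j$. Hence $h^\circ_S(t_j)=h^\circ_{S_{j-1}}(t_j)$. Now \eqref{tj} gives $\gamma(S)\geq\gamma$.
\end{proof}

\begin{proof}[Proof of Main Theorem 1]
We begin with (2). For $g=1$ take $\Vir_c$. For $g>1$ write $g=1+\frac25(\ell+\theta)$ with $\ell\in\Z_{\geq0}$ and $0<\theta\leq1$. By Proposition \ref{prescribe}, choose $S$ with $\gamma(S)=\theta\pi^2/15$, and set
\[
V=V_c\bigl(B(P+S)\otimes B(P)^{\otimes\ell}\bigr).
\]
By Lemmas \ref{adjoin} and \ref{twist}, $V$ is strongly finitely generated and $X_V\simeq\C$. By \eqref{hS}, its character at $e^{-t}$ is $\ch\Vir_c(e^{-t})\,h_S(t)\,h_0(t)^\ell$. Since \eqref{vir} and \eqref{RR} give actual limits for the first and last factors,
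\[
g(V)=1+\frac6{\pi^2}\Bigl(\gamma(S)+\ell\,\frac{\pi^2}{15}\Bigr)=g.
\]

For (1) it remains to treat growth less than $1$. We recall the known argument, cf.\ \cite[Lemma 2.8]{AvEM}. If $g(V)<1$, then the map $\Vir_c\to V$ is not injective, by \eqref{vir}. By the structure of the Virasoro vacuum module \cite{Wa}, we have $c=1-6(p-q)^2/pq$ for coprime $p,q\geq2$, and the image is the simple minimal model $L(c,0)$. Every weak $L(c,0)$-module is a direct sum of modules from a finite list of simple ordinary ones \cite{Wa,DLM}. For $V$ this sum is finite, because the weight spaces are finite dimensional. Each simple summand has an asymptotic datum with growth $1-6/pq$ \cite{KW}. So $g(V)=1-6/pq$. Conversely, $L(c,0)$ attains this value.

For (3), let $S=S_T$ with $T=\Z_{\geq2}$, so that $S(n)=n^2(n-1)+1$. Put $V=V_c(B(P+S))$; as above, $X_V\simeq\C$. Since $S(n)/n^2\to\infty$, Lemma \ref{large} gives $\gamma(S)=0$. Hence $g(V)=1$. If $V$ had an asymptotic datum, then by \eqref{vir} the function $h_S(t)$ would be asymptotic to a constant times a power of $t$. However, $D_N^{N+1}\Lambda_N\subset C_N(S)$ for every $N$, so
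\[
\liminf_{t\to0^+}t^Nh_S(t)\geq\lim_{t\to0^+}t^N\Hilb\Lambda_N(e^{-t})=\frac1{N!}.
\]
Thus $h_S(t)$ grows faster than every power of $1/t$, a contradiction.
\end{proof}

\subsection{Simple algebras}
We finish by showing that non-simple algebras are needed in Main Theorem 1\,(1).

\begin{proposition}\label{countable}
Simple strongly finitely generated vertex operator algebras have only countably many characters, and hence only countably many growths.
\end{proposition}

\begin{proof}
Fix the number $r$ and the positive weights of the strong generators $u^1,\dots,u^r$. There are countably many such choices. Express each $u^i_{(k)}u^j$ with $k\geq0$ as a linear combination of normally ordered monomials of the same weight. The coefficients form a point $\xi\in\C^d$, where $d$ depends only on the weights.

Suppose that two simple algebras $V$ and $V'$ give the same point $\xi$. Let $W\subset V\times V'$ be the subalgebra generated by the pairs $(u^i,u'^i)$. The operator product expansions of these pairs close on their normally ordered monomials. By the usual induction on the sum of the weights of the factors, the pairs strongly generate $W$. So $W_0=\C(\vac,\vac)$. The kernel of the surjection $W\to V$ identifies with an ideal of $V'$ that does not contain $\vac$, and it is therefore zero. By symmetry $V\simeq W\simeq V'$.

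Twisting the scalar multiplication of $V$ by a field automorphism $\sigma$ of $\C$ preserves simplicity and the character, and it replaces $\xi$ by $\sigma(\xi)$. So the character depends only on the $\operatorname{Aut}(\C)$-orbit of $\xi$. These orbits are indexed by the prime ideals of $\Q[x_1,\dots,x_d]$, of which there are countably many.
\end{proof}

\end{document}
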